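\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{tikz-cd}
\usepackage{float}
\usepackage[left=3cm,right=3cm,top=3.2cm,bottom=3.2cm]{geometry}
\usepackage[linktocpage,colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\op}{\mathrm{op}}
\newcommand{\map}{\mathrm{Map}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cC}{\mathscr{C}}
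\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}

\title{On the Gaitsgory--Rozenblyum formula for the Gray tensor product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaitsgory and Rozenblyum conjectured a formula that expresses the Gray tensor
product of $(\infty,2)$-categories through the squares functor, and Loubaton and
Ruit proved it. We give a simpler proof. Both sides of the formula are colimits
of products of four simplices, and these products are joined by a zigzag of three
maps that only invert lax squares. Each of these squares is degenerate in the
colimit, so the zigzag becomes an equivalence.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The $(\infty,2)$-categorical part of the book of Gaitsgory and Rozenblyum
\cite{GR} rests on several statements that were left without proof. The last of
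these to be settled, \cite[Proposition 10.4.5.4]{GR}, recovers the Gray tensor
product from the cartesian product of double $\infty$-categories. It was proved by
Loubaton and Ruit \cite{LR}, who also record the history of the other statements.
The purpose of this note is to give a simpler proof of their theorem.

We start with an informal account of the statement and of the argument. The
definitions are given in Sections \ref{sec:prelims} and \ref{sec:squares}.

\subsection{The Gray tensor product and the squares functor}
In a cartesian product, an arrow of the first factor and an arrow of the second
span a commutative square. In the Gray tensor product $\otimes$, they span a square
filled by a $2$-cell, which we call an \textit{interchanger}. The basic example is
$[1]\otimes[1]$:
\[
\begin{tikzcd}
00 \arrow[r]\arrow[d] & 10 \arrow[d]\arrow[dl,Rightarrow,shorten <=4pt,shorten >=4pt] \\
01 \arrow[r] & 11.
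\end{tikzcd}
\]

A double $\infty$-category has horizontal arrows, vertical arrows and squares, and
is encoded by a bisimplicial space. An $(\infty,2)$-category $\cC$ gives rise to
three of them:
\begin{itemize}
\item in $\cC_h$, the arrows of $\cC$ are placed horizontally, and all vertical
arrows are identities,
\item in $\cC_v$, they are placed vertically, and all horizontal arrows are
identities,
\item in $\Sq(\cC)$, they are placed in both directions, and the squares are the
functors $[1]\otimes[1]\to\cC$.
\end{itemize}
The functor $\Sq$ has a left adjoint $\Gr$, defined on all bisimplicial spaces.

\subsection{The Gaitsgory--Rozenblyum formula}
We will reprove the following result, which is \cite[Theorem B and Theorem 4.1]{LR}.

\begin{thmintro}[Loubaton--Ruit]\label{thm:A}
There is an equivalence
\[
\map(\cC_h\times\cD_v,\Sq(\cE))\simeq\map(\cC\otimes\cD,\cE),
\]
natural in the $(\infty,2)$-categories $\cC$, $\cD$ and $\cE$. Equivalently, there
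is a natural equivalence $\Gr(\cC_h\times\cD_v)\simeq\cC\otimes\cD$. Moreover, the
space of natural transformations between these two functors of $(\cC,\cD)$, in
either direction, is contractible.
\end{thmintro}

As in \cite{LR}, the last assertion shows that every natural comparison map is
invertible, including the one of \cite[Subsection 10.4.5]{GR}.

\subsection{Interchanging the middle factors}
One has $\Gr(\cC_h)\simeq\cC$ and $\Gr(\cD_v)\simeq\cD$. We may therefore read
Theorem \ref{thm:A} as saying that $\Gr$ carries a certain cartesian product to a
Gray tensor product. In this form, it needs no Segal or completeness conditions:

\begin{thmintro}\label{thm:B}
Let $X$ and $Y$ be bisimplicial spaces. If every vertical arrow of $X$ and every
horizontal arrow of $Y$ is degenerate, then there is a natural equivalence
\[
\Gr(X\times Y)\simeq\Gr(X)\otimes\Gr(Y).
\]
\end{thmintro}

The idea of the proof is the following. Both sides are colimits indexed by pairs
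of an $(a,b)$-simplex of $X$ and a $(c,d)$-simplex of $Y$. The terms of these
colimits are
\[
([a]\times[c])\otimes([b]\times[d])
\qquad\text{and}\qquad
[a]\otimes[b]\otimes[c]\otimes[d]
\]
respectively. To pass from the second to the first, we invert the interchangers
between $[b]$ and $[c]$, so that these two factors can be swapped, and we invert
those between $[a]$ and $[c]$ and those between $[b]$ and $[d]$. Every one of these
interchangers has a side in direction $b$ or $c$. Such a side is a vertical arrow of
$X$ or a horizontal arrow of $Y$, so it is degenerate. Hence the interchanger was
already invertible in the colimit.

\subsection{Relation to earlier work}
Table \ref{table:comparison} compares this argument with the original one.

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{| p{2.7cm} | p{6.2cm} | p{4.5cm} |}
\hline
\textbf{Step} & \textbf{In \cite{LR}} & \textbf{In this note} \\
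\hline
Reduction to simple shapes
& Uses that complete double $\infty$-categories are cartesian closed, and that
$(-)_h$ and $(-)_v$ preserve colimits.
& Takes place in bisimplicial spaces, where it is formal. \\
\hline
Passing from $\otimes$ to $\times$
& Uses results on $(\infty,\omega)$-categories (Lemma 4.4).
& Done directly in dimension two. \\
\hline
The comparison
& Three successive cases, linked by four pushout formulas (Lemmas 4.6 and
4.8--4.10).
& One zigzag and one degeneracy argument. \\
\hline
\end{tabular}
\caption{The two proofs of Theorem \ref{thm:A}.}\label{table:comparison}
\end{table}

Beyond the basic theory of $\Theta_2$-spaces, we rely on two theorems. One is the
equivalence with $2$-fold complete Segal spaces (Theorem \ref{thm:models}). The
other is Maehara's construction of the Gray tensor product (Theorem
\ref{thm:maehara}). No result of \cite{LR} is assumed. The universal property of
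$\Sq$, which is established there by a separate argument, is neither used nor
reproved.

The new part is the proof of Theorem \ref{thm:B}. The supporting facts are
essentially known, and we include their proofs so that no work is hidden. Colimit
decompositions of tensor products of cells, and the description of $\times$ as a
localization of $\otimes$, appear in the work of Haugseng \cite[Section 3]{Hau21};
see also \cite{AGH}. Both play a role in \cite{LR} too. The equivalences
$\Gr(\cC_h)\simeq\cC\simeq\Gr(\cC_v)$ are due to Ruit \cite[Proposition 3.58]{Ruit}.
The pushout square by which we obtain them, and the argument for uniqueness, follow
\cite[Section 2]{LR}. The strict analogue of Theorem \ref{thm:A} can be checked by
comparing presentations, as Fairbanks and Shulman note in \cite[Remark A.17]{FS}.
They also observe that the cartesian and double categorical Gray products of a
horizontal and a vertical inclusion agree, because each factor lacks one kind of
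arrow. This is a strict relative of our degeneracy argument.

\subsection*{Conventions}
\begin{itemize}
\item $\PSh(I)$ is the $\infty$-category of presheaves of spaces on a small category
$I$. For $X\in\PSh(I)$ and $Y\in\PSh(J)$, we write $X\boxtimes Y$ for the presheaf
$(i,j)\mapsto X(i)\times Y(j)$.
\item For a functor $T:I\to(\infty,2)\Cat$, we write $T_!$ for its colimit preserving
extension to $\PSh(I)$. The right adjoint of $T_!$ is given by
$T^*\cE=\map(T(-),\cE)$.
\item Functors on a product of presheaf $\infty$-categories that preserve colimits in
each variable, and natural transformations between them, are determined by their
restrictions to representables \cite[Theorem 5.1.5.6]{HTT}.
\item The orientation of the interchangers is the one pictured above, as in \cite{LR}.
\end{itemize}

\section{Two-dimensional preliminaries}\label{sec:prelims}

\subsection{Globular sums and $(\infty,2)$-categories}
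A strict $2$-category is \textit{gaunt} if it has no invertible cells other than
identities. The \textit{globular sum} $[n;(m_0,\dots,m_{n-1})]$ is the gaunt
$2$-category with objects $0,\dots,n$ that is freely generated by a hom-category
$[m_i]$ from $i$ to $i+1$, for each $i<n$. We write $[n;m]$ if all $m_i$ equal $m$,
so that $[n;0]=[n]$ and $[1;1]$ is the free $2$-cell. The globular sums and the
$2$-functors between them form the category $\Theta_2$.

We take $(\infty,2)\Cat\subset\PSh(\Theta_2)$ to be Rezk's reflective subcategory of
complete Segal objects \cite{Rezk}. It contains the gaunt $2$-categories as a full
subcategory, by way of their nerves. It also contains $\infty\Cat$ as a full
subcategory closed under colimits. The Segal conditions say that the \textit{spine
decompositions}
\[
[n;(m_0,\dots,m_{n-1})]\simeq[1;m_0]\cup_{[0]}\dots\cup_{[0]}[1;m_{n-1}],
\qquad
[1;m]\simeq[1;1]\cup_{[1]}\dots\cup_{[1]}[1;1]
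\]
are colimits in $(\infty,2)\Cat$. The next statement is part of the equivalence with
$2$-fold complete Segal spaces \cite{BSP,BR,Hau18}.

\begin{theorem}[Barwick--Schommer-Pries, Bergner--Rezk, Haugseng]\label{thm:models}
The functor $(\infty,2)\Cat\to\PSh(\Delta^{\times2})$ that carries $\cC$ to
$([n],[m])\mapsto\map([n;m],\cC)$ is fully faithful.
\end{theorem}

\begin{notation}\label{not:suspension}
For a poset $K$, let $[1;K]$ be the gaunt $2$-category freely generated by a
hom-category $K$ from $0$ to $1$. A functor $[1;K]\to\cE$ amounts to two objects
$x,y$ and a functor $K\to\cE(x,y)$. For $K=[m]$, this is the definition of the
$\infty$-category $\cE(x,y)$. The only other case we need is $K=[1]\times[1]$, which
follows because the nerve of $[1;K]$ is then the union of two copies of $[1;2]$ along
$[1;1]$.
\end{notation}

\subsection{The Gray tensor product}
The strict tensor product $A\otimes_G B$ of Gray \cite{Gray} has the pairs $(x,y)$ as
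objects. It is generated by a copy $A\otimes y$ of $A$ for each object $y$ of $B$, a
copy $x\otimes B$ of $B$ for each object $x$ of $A$, and an interchanger
\[
f\otimes g:(x'\otimes g)\circ(f\otimes y)\Rightarrow(f\otimes y')\circ(x\otimes g)
\]
for each pair of arrows $f:x\to x'$ and $g:y\to y'$. The relations say that
$f\otimes g$ is compatible with identities and composition, and natural with respect
to $2$-cells, in each of $f$ and $g$. If $A$ and $B$ are globular sums, then
$A\otimes_G B$ is gaunt.

\begin{theorem}[Maehara]\label{thm:maehara}
There is a functor $\otimes:(\infty,2)\Cat\times(\infty,2)\Cat\to(\infty,2)\Cat$
that preserves colimits in each variable and restricts to $\otimes_G$ on
$\Theta_2\times\Theta_2$. Up to natural equivalence, it is associative and has unit
$[0]$.
\end{theorem}

This is shown in \cite[Sections 6 and 7]{Maehara}; see \cite{CM} for the formulation
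in the language of $\infty$-categories. The first sentence of the theorem determines
$\otimes$, and is the definition adopted in \cite{LR}. We will need just one explicit
computation.

\begin{lemma}\label{lem:cylinder}
Naturally in $[m]\in\Delta$, each of $[1]\otimes[1;m]$ and $[1;m]\otimes[1]$ is the
colimit in $(\infty,2)\Cat$ of a diagram
\[
[2;(0,m)]\longleftarrow[1;m]\longrightarrow[1;[1]\times[m]]
\longleftarrow[1;m]\longrightarrow[2;(m,0)].
\]
The outer maps include the full subcategories on $\{0,2\}$. The inner maps are
induced by the two objects of $[1]$, taken in opposite orders in the two cases.
\end{lemma}

\begin{proof}
We treat $[1]\otimes[1;m]$; for the other product, exchange the roles of $10$ and
$01$ in the definitions of $U$ and $U'$ below. By the presentation above, the
hom-category from $00$ to $11$ is freely generated by two copies of $[m]$ and a
natural transformation between them. So the full subcategory $V$ on $\{00,11\}$ is
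$[1;[1]\times[m]]$. The hom-categories along $00\to10\to11$ generate a subcategory
$U\cong[2;(0,m)]$, and those along $00\to01\to11$ generate $U'\cong[2;(m,0)]$. We have
$U\cap V\cong[1;m]\cong U'\cap V$ and $U\cap U'\subset V$.

A functor from a globular sum carries the objects to a weakly increasing sequence in
$[1]\times[1]$. It factors through $U$ if this sequence contains $10$, through $U'$
if it contains $01$, and through $V$ otherwise. Hence the nerve of $[1]\otimes[1;m]$
is the union of the nerves of $U$, $V$ and $U'$. Pushouts of sets along injections are
also pushouts of spaces. So we obtain the stated colimit in $\PSh(\Theta_2)$, and
therefore in $(\infty,2)\Cat$.
\end{proof}

For $m=0$, the lemma says that $[1]\otimes[1]$ consists of its interchanger and two
triangles, attached along their long edges:
\begin{equation}\label{eq:square}
[1]\otimes[1]\simeq[2]\cup_{[1]}[1;1]\cup_{[1]}[2].
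\end{equation}

\subsection{Inverting $2$-cells}

\begin{definition}
Let $W$ be a set of $2$-cells of an $(\infty,2)$-category $A$. A functor $f:A\to B$ is
a \textit{localization at $W$} if, for every $\cE$, the map
$f^*:\map(B,\cE)\to\map(A,\cE)$ is a monomorphism whose image consists of the
functors that invert all cells of $W$.
\end{definition}

\begin{example}\label{ex:localization}
The degeneracy $\sigma:[1;1]\to[1]$ is a localization at the non-identity $2$-cell
$\alpha$. The map $[1;[1]\times[1]]\to[1;1]$ induced by the first projection is a
localization at the two cells $\{i\}\times[1]$. Both claims follow from Notation
\ref{not:suspension}, since a natural transformation between functors into
$\cE(x,y)$ is invertible precisely when its components are.
\end{example}

\begin{remark}\label{rem:colimits}
If $f$ is a colimit of localizations $f_j$ at sets $W_j$, then $f$ is a localization
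at the union of the images of the $W_j$. Indeed, each fiber of $f^*$ is a limit of
fibers of the maps $f_j^*$, and these are empty or contractible. In particular, the
cobase change of $\coprod_W\sigma$ along $\coprod_W[1;1]\to A$ is a localization at
$W$. By the Yoneda lemma, every localization is of this form.
\end{remark}

\begin{lemma}\label{lem:pi}
The natural map $\pi:[p]\otimes[q]\to[p]\times[q]$ given by the two projections is a
localization at the interchangers.
\end{lemma}

\begin{proof}
The map $\pi$ inverts every $2$-cell. Its source and target preserve the spine
decompositions of $[p]$ and $[q]$, so by Remark \ref{rem:colimits} we may assume that
$p,q\leq1$. If $p$ or $q$ is $0$, then $\pi$ is an equivalence. If $p=q=1$, then
\eqref{eq:square} shows that inverting the interchanger yields
$[2]\cup_{[1]}[2]\simeq[1]\times[1]$.
\end{proof}

\begin{lemma}\label{lem:tensor}
Let $f$ be a localization at $W$, and let $K$ be an $\infty$-category. Then
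$K\otimes f$ is a localization at the cells $k\otimes w$, and $f\otimes K$ is a
localization at the cells $w\otimes k$, where $k$ ranges over the objects of $K$ and
$w$ over $W$.
\end{lemma}

\begin{proof}
The two assertions have the same proof, and we give it for the first. Suppose that
$K=[1]$ and $f=\sigma$. By Lemma \ref{lem:cylinder}, the map $[1]\otimes\sigma$ is a
colimit of five maps. The outer two are $[2;(0,1)]\to[2]$ and $[2;(1,0)]\to[2]$. By
the spine decomposition, these are cobase changes of $\sigma$, and they localize at
$1\otimes\alpha$ and $0\otimes\alpha$. The inner three are localizations by Example
\ref{ex:localization}, at cells that become whiskerings of $1\otimes\alpha$ and
$0\otimes\alpha$ in the colimit. Whiskering preserves invertibility, so Remark
\ref{rem:colimits} gives the claim.

A general $f$ is a cobase change of a coproduct of copies of $\sigma$, and
$[1]\otimes(-)$ preserves colimits. Thus the lemma holds for $K=[1]$. It is trivial for
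$K=[0]$. The $K$ for which it holds are closed under colimits, by Remark
\ref{rem:colimits} and because every object of a colimit of $\infty$-categories comes
from one of the terms. This concludes the proof, as $[0]$ and $[1]$ generate
$\infty\Cat$ under colimits.
\end{proof}

\section{The squares construction and its left adjoint}\label{sec:squares}

We write $\langle n,m\rangle=\Delta^n\boxtimes\Delta^m$ for the representable
bisimplicial spaces. The \textit{horizontal} and \textit{vertical arrows} of a
bisimplicial space $X$ are the points of $X_{1,0}$ and $X_{0,1}$ respectively. Such an
arrow is \textit{degenerate} if it is equivalent to the degeneracy of a point of
$X_{0,0}$. We write $L:\PSh(\Delta)\to(\infty,2)\Cat$ for the colimit preserving
extension of $[n]\mapsto[n]$. It carries the nerve of an $\infty$-category $K$ to $K$.

\begin{construction}
The functor $([n],[m])\mapsto[n]\otimes[m]$ induces an adjunction
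\[
\Gr:\PSh(\Delta^{\times2})\rightleftarrows(\infty,2)\Cat:\Sq,
\]
with $\Gr\langle n,m\rangle=[n]\otimes[m]$ and
$\Sq(\cE)_{n,m}=\map([n]\otimes[m],\cE)$. The \textit{horizontal} and
\textit{vertical inclusions} of an $(\infty,2)$-category $\cC$ are defined by
\[
(\cC_h)_{n,m}=\map([n;m],\cC),\qquad(\cC_v)_{n,m}=\map([m;[n]^\op],\cC),
\]
where $[m;[n]^\op]$ denotes $[m;n]$ with its $2$-cells reversed. Since $[0;m]=[0]$,
the simplicial spaces $(\cC_h)_{0,\bullet}$ and $(\cC_v)_{\bullet,0}$ are constant.
\end{construction}

\begin{remark}
These are the double $\infty$-categories $\Sq(\cE)$, $\cC_h$ and $\cC_v$ of \cite{LR},
written out levelwise. Double $\infty$-categories form a full subcategory of
$\PSh(\Delta^{\times2})$ that is closed under products. So the product and the mapping
space in Theorem \ref{thm:A} may be computed in bisimplicial spaces, and $\Gr$
restricts to the left adjoint considered in \cite{LR}.
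\end{remark}

\begin{proposition}[Ruit]\label{prop:unit}
There are natural equivalences $\Gr(\cC_h)\simeq\cC\simeq\Gr(\cC_v)$.
\end{proposition}

\begin{proof}
Let $\psi:[n]\otimes[m]\to[n;m]$ be the $2$-functor that collapses each $i\otimes[m]$ to
the object $i$, and carries the arrow $(i,j)\to(i',j)$ to
$(j,\dots,j)\in[m]^{i'-i}$. The interchangers go to the inequalities
$(j,\dots,j)\leq(j',\dots,j')$, and their relations hold because the hom-categories of
$[n;m]$ are posets. We obtain a square of gaunt $2$-categories
\[
\begin{tikzcd}
\coprod_{i=0}^n[m] \arrow[r]\arrow[d] & {[n]\otimes[m]} \arrow[d,"\psi"] \\
\coprod_{i=0}^n[0] \arrow[r] & {[n;m]}
\end{tikzcd}
\]
that is natural in $[n]$ and $[m]$. We claim that it is a pushout in
$(\infty,2)\Cat$. By the spine decompositions, first in $n$ and then in $m$, we may
assume that $n,m\leq1$. If $n$ or $m$ is $0$, two parallel sides are equivalences. If
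$n=m=1$, the pushout contracts one short edge in each triangle of \eqref{eq:square}.
Since $[2]\simeq[1]\cup_{[0]}[1]$, this identifies each triangle with its long edge,
and leaves $[1;1]$, on which $\psi$ is the identity.

Let $H$ and $|{-}|$ be the colimit preserving extensions of $([n],[m])\mapsto[n;m]$ and
of $[m]\mapsto[0]$. Since $\langle n,m\rangle_{0,\bullet}=\coprod_{i=0}^n\Delta^m$, the
square above extends by colimits to a pushout
\[
\begin{tikzcd}
L(X_{0,\bullet}) \arrow[r]\arrow[d] & \Gr(X) \arrow[d] \\
{|X_{0,\bullet}|} \arrow[r] & H(X),
\end{tikzcd}
\]
natural in the bisimplicial space $X$. If $X=\cC_h$, then $X_{0,\bullet}$ is constant,
hence a colimit of copies of $\Delta^0$, and the left map is an equivalence. Thus
$\Gr(\cC_h)\simeq H(\cC_h)$. Now $H$ is left adjoint to $(-)_h$, which is fully faithful
by Theorem \ref{thm:models}. So the counit $H(\cC_h)\to\cC$ is an equivalence.

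For $\cC_v$, repeat the argument with the map $[n]\otimes[m]\to[m;[n]^\op]$ that
collapses each $[n]\otimes j$ to $j$ and carries $(i,j)\to(i,j')$ to $(i,\dots,i)$. The
functor $(-)_v$ is fully faithful as well, since it differs from $(-)_h$ by an
automorphism of $\Delta^{\times2}$.
\end{proof}

\section{The Gray tensor product via interchange}\label{sec:main}

We now turn to Theorem \ref{thm:B}, from which Theorem \ref{thm:A} will follow.

\begin{construction}\label{cons:zigzag}
Consider the following zigzag of functors of $([a],[b],[c],[d])\in\Delta^{\times4}$:
\[
\begin{tikzcd}[column sep=large]
{T_1=[a]\otimes[c]\otimes[b]\otimes[d]} \arrow[d,"\lambda"']\arrow[dr,"\mu"]
& {T_3=[a]\otimes[b]\otimes[c]\otimes[d]} \arrow[d,"\nu"] \\
{T_0=([a]\times[c])\otimes([b]\times[d])}
& {T_2=[a]\otimes([b]\times[c])\otimes[d].}
\end{tikzcd}
\]
Here $\lambda=\pi\otimes\pi$, while $\mu$ and $\nu$ apply $\pi$ to the two middle
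factors. For $\mu$, we also use the symmetry $[c]\times[b]\cong[b]\times[c]$.

For two distinct letters $s,t$ among $a,b,c,d$, let $e_{st}\in\Delta^{\times4}$ be the
object with $[1]$ in positions $s$ and $t$, and $[0]$ in the other two. If $T$ is $T_1$
or $T_3$, then $T(e_{st})\simeq[1]\otimes[1]$. For $i\in\Delta^{\times4}$, an
\textit{$st$-cell} of $T(i)$ is the image of the interchanger of $T(e_{st})$ under
$T(u)$, for some map $u:e_{st}\to i$.
\end{construction}

\begin{lemma}\label{lem:zigzag}
The components of $\lambda$ are localizations at the $ac$-cells and the $bd$-cells. The
components of $\mu$ and $\nu$ are localizations at the $bc$-cells.
\end{lemma}

\begin{proof}
For $\mu$ and $\nu$, apply Lemma \ref{lem:tensor} twice to the localization $\pi$ of
Lemma \ref{lem:pi}. The map $\lambda$ is $\pi\otimes[b]\otimes[d]$ followed by
$([a]\times[c])\otimes\pi$. By the same lemmas, the first is a localization at the
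$ac$-cells, and the second is a localization at the images of the $bd$-cells.
\end{proof}

\begin{lemma}\label{lem:ends}
For all bisimplicial spaces $X$ and $Y$, there are natural equivalences
\[
(T_0)_!(X\boxtimes Y)\simeq\Gr(X\times Y),
\qquad
(T_3)_!(X\boxtimes Y)\simeq\Gr(X)\otimes\Gr(Y).
\]
\end{lemma}

\begin{proof}
All four expressions preserve colimits in $X$ and in $Y$, so it suffices to give
natural equivalences for $X=\langle a,b\rangle$ and $Y=\langle c,d\rangle$. The second
one is then associativity. For the first, note that
$\Gr(M\boxtimes N)\simeq LM\otimes LN$ for simplicial spaces $M$ and $N$, as both sides
preserve colimits in each variable and agree on representables. Apply this to
\[
\langle a,b\rangle\times\langle c,d\rangle
=(\Delta^a\times\Delta^c)\boxtimes(\Delta^b\times\Delta^d),
\]
whose two factors are the nerves of $[a]\times[c]$ and $[b]\times[d]$.
\end{proof}

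\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $Z=X\boxtimes Y$, and let $T\to T'$ be any of $\lambda$, $\mu$ and $\nu$. By Lemma
\ref{lem:ends}, it suffices to show that the natural map $T_!Z\to T'_!Z$ is an
equivalence. By adjunction, this means that
\[
\map(Z,(T')^*\cE)\to\map(Z,T^*\cE)
\]
is an equivalence for every $\cE$. Lemma \ref{lem:zigzag} says that $(T')^*\cE$ is a
subpresheaf of $T^*\cE$, so we only have to see that every map $\phi:Z\to T^*\cE$ lands
in it. By the same lemma, it is enough to show that for each $z\in Z(i)$, the functor
$\phi(z):T(i)\to\cE$ inverts the $ac$-, $bd$- and $bc$-cells.

Let $e$ be one of $e_{ac}$, $e_{bd}$ and $e_{bc}$, and let $u:e\to i$ be a map. Each of
the spaces
\[
Z(e_{ac})=X_{1,0}\times Y_{1,0},\qquad
Z(e_{bd})=X_{0,1}\times Y_{0,1},\qquad
Z(e_{bc})=X_{0,1}\times Y_{1,0}
\]
has $X_{0,1}$ or $Y_{1,0}$ as a factor, and all points of this factor are degenerate by
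hypothesis. Hence $u^*z\simeq r^*z'$ for some $z'\in Z(e')$, where $r:e\to e'$ collapses
one of the two copies of $[1]$ in $e$. The naturality of $\phi$ gives
\[
\phi(z)\circ T(u)\simeq\phi(z')\circ T(r).
\]
The right-hand side factors through $T(e')\simeq[1]$, so it inverts the interchanger of
$T(e)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The vertical arrows of $\cC_h$ and the horizontal arrows of $\cD_v$ are degenerate. So
Theorem \ref{thm:B} and Proposition \ref{prop:unit} provide natural equivalences
\[
\Gr(\cC_h\times\cD_v)\simeq\Gr(\cC_h)\otimes\Gr(\cD_v)\simeq\cC\otimes\cD.
\]
The equivalence of mapping spaces follows by adjunction.

For the last assertion, it now suffices to show that the space of endomorphisms of
$\otimes$ is contractible. Since $\otimes$ preserves colimits in each variable, this
space may be computed after restriction to $\Theta_2\times\Theta_2$. The values are then
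gaunt, so it is the set of natural endomorphisms $\eta$ of $\otimes_G$ on globular sums.
Each generating $k$-cell of $A\otimes_G B$ is the image of a cell of
$D_p\otimes_G D_{q}$ under a map induced by some $D_p\to A$ and $D_q\to B$, where $p+q=k$
and $D_0=[0]$, $D_1=[1]$, $D_2=[1;1]$. For $k\leq2$, the $k$-cells of
$D_p\otimes_G D_q$ are determined by their boundaries; for $k=0$, this means that there
is just one object. So if $\eta$ fixes all cells of dimension less than $k$, it fixes
these $k$-cells, and then all $k$-cells by naturality. By induction, $\eta$ is the
identity.
\end{proof}

\end{document}
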